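\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\norm}[1]{\| #1 \|}
\numberwithin{equation}{section}

\begin{document}

\title{Quantitative photoacoustic tomography at a single wavelength beyond the diffusion approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
In the diffusion approximation of light transport, photoacoustic images taken at one wavelength cannot determine the absorption, diffusion and Gr\"uneisen coefficients together, however many illuminations are used. The known remedies for this obstruction, which is due to Bal and Ren, use several wavelengths or structural assumptions such as piecewise constancy.

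We show that the obstruction is created by the approximation. For the radiative transfer equation with isotropic scattering, a fixed finite set of smooth illuminations determines \emph{all three} coefficients, provided that they obey a priori smoothness bounds and are known near the boundary. The result is global and holds for all Knudsen numbers $0<\eps\le1$. The reconstruction is Lipschitz stable with constant $C\eps^{-2}$, and this power is optimal. In strongly scattering media twelve diffuse illuminations suffice and unscattered photons play no role: the missing parameter is encoded in an anisotropy of order $\eps^2$, which we compute.

\paragraph*{Keywords.} Quantitative photoacoustic tomography, radiative transfer, Gr\"uneisen parameter, diffusion limit, inverse problems

\paragraph*{AMS subject classifications.} 35R30, 35Q49, 35S05, 92C55

\section{Introduction}

In photoacoustic tomography, a laser pulse heats a sample and thereby launches a sound wave. The initial pressure $\H$ of this wave can be computed from measurements outside the sample \cite{KucKun08}. It is the product of the absorption coefficient $\mu$, the light fluence, and the Gr\"uneisen parameter $\Gamma$, which describes the conversion of heat into pressure. \emph{Quantitative} photoacoustic tomography (qPAT) asks for the material parameters, given $\H$ for several illuminations.

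Light in tissue obeys the radiative transfer equation. When scattering dominates, this equation is usually replaced by its diffusion approximation, which leads to the model
\begin{equation}\label{eq:diffusion}
 Lv:=-\div(D\nabla v)+\mu v=0\ \text{ in }\Omega\subset\R^3,\qquad v|_{\partial\Omega}=\varphi,\qquad \H=\Gamma\mu v .
\end{equation}
If $\Gamma$ is known, these data determine $\mu$ and $D$ \cite{BalUhl10,BalRen11}. If it is not, they determine only two combinations of the three parameters \cite{BalRen11}. One can restore uniqueness by using several wavelengths \cite{BalRen12}, or by assuming sparsity \cite{AlbAmm17}. Naetar and Scherzer \cite{NaeSch14}, whose paper is our starting point, restored it by assuming that the parameters are piecewise constant and by analysing the jumps of the data (see also \cite{BerMusNaeSch}). For smooth parameters there are no jumps to analyse.

Here we ask whether the third parameter is really absent from single-wavelength data, or only from the model \eqref{eq:diffusion}.

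For the transfer equation, Bal, Jollivet and Jugnon \cite{BalJolJug10} recovered absorption and scattering when $\Gamma$ is known and the data are given for all illuminations. Mamonov and Ren \cite{MamRen14} treated an unknown $\Gamma$, in particular in non-scattering media and with multi-spectral data. A recent local reconstruction of absorption and scattering is given in \cite{BaoKarTri26}. The uniqueness proof of \cite{BalJolJug10} isolates photons that have scattered at most once. If the Knudsen number $\eps$ (mean free path divided by sample size) is small, their share of the interior data is of order $e^{-c/\eps}$. For boundary measurements, the resulting loss of stability is studied in \cite{LaiLiUhl19,ZhaZho19}. We know of no earlier result that recovers three smooth parameters of a scattering medium from finitely many illuminations at one wavelength.

Our main result, Theorem \ref{thm:main}, does this. For two media that agree near $\partial\Omega$, and for all $0<\eps\le1$, it states that
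\[
 \norm{\tilde\mu-\mu}_{L^2}+\norm{\tilde D-D}_{H^2}+\norm{\tilde\Gamma-\Gamma}_{L^2}
 \le \frac{C}{\eps^{2}}\sum_{j=0}^J\norm{\tilde\H_j-\H_j}_* ,
\]
where $\norm{\cdot}_*$ is a fixed Sobolev norm. The two media need not be close. The illuminations and the constant $C$ depend neither on $\eps$ nor, within a priori bounds, on the media. The factor $\eps^{-2}$ cannot be improved (Proposition \ref{prop:sharp}).

The reason is that an inhomogeneous isotropic medium diffuses light slightly \emph{anisotropically}. The anisotropy is the trace-free part of
\[
 \eps^2\left(\tfrac{18}{5}\,D\,\nabla^2D+9\,\nabla D\otimes\nabla D\right).
\]
It can be read off from quotients of the data, in which $\Gamma$ cancels, and it determines $D$ (Proposition \ref{prop:anisotropy}).

Several ideas that we use are known. Higher order corrections to diffusion are classical in transport theory \cite{LarMorMcG96}. The recovery of an anisotropy from quotients of solutions is due to Bal and Uhlmann \cite{BalUhl13}. Ellipticity as the source of stability for internal data was put forward in \cite{KucSte12}, and angular averages of transport solutions are treated as weakly singular integral operators in \cite{SteUhl08}.

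Section \ref{sec:illposed} introduces the model and shows that the third parameter is invisible up to order $\eps^2$. Section \ref{sec:anisotropy} computes the term of that order. Section \ref{sec:main} proves exact uniqueness and stability. The appendices contain the required symbol estimates and regularity results.

\section{Ill-posedness of qPAT in the diffusion limit}
\label{sec:illposed}

Let $\Omega\subset\R^3$ be a bounded convex domain with smooth boundary and outer normal $\nu$. We write $\avg{\cdot}$ for the mean over the directions $\theta\in\Sp$. An \emph{illumination} is a function $\varphi\in C^\infty(\partial\Omega\times\Sp)$. It is called \emph{diffuse} if it does not depend on $\theta$. The radiance $u(x,\theta)$ solves
\[
 \theta\cdot\nabla u+(\mu_a+\mu_s)u=\mu_s\avg{u}\ \text{ in }\Omega\times\Sp,\qquad u=\varphi\ \text{ where }\theta\cdot\nu<0 .
\]
We use the customary scaling $\mu_a=\eps\mu$, $\mu_a+\mu_s=\sigma/\eps$ with $0<\eps\le1$, and put $D=1/(3\sigma)$. The equation becomes
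\begin{equation}\label{eq:rte}
 \eps\theta\cdot\nabla u+\sigma u=\sigma V,\qquad V:=\omega\avg u,\qquad \omega:=1-\eps^2\mu/\sigma .
\end{equation}
After division by the known factor $\eps$, the initial pressure is
\begin{equation}\label{eq:data}
 \H=\Gamma\mu\avg u=AV,\qquad A:=\Gamma\mu/\omega .
\end{equation}

Fix constants $C_0,C_1,\dots$ We call $(\mu,D,\Gamma)$ \emph{admissible} if $\sigma,\mu,\Gamma$ have norm at most $C_k$ in $C^k(\R^3)$ for every $k$, and if $\mu$, $\sigma-\mu$ and $\Gamma$ are at least $1/C_0$. The admissible triples form a compact set in $C^\infty(\overline\Omega)$. We also fix a compact convex set $\Omega_0$ and an open set $\Omega_1$ with $\Omega_0\subset\Omega_1\Subset\Omega$, and measure data in the norm
\[
 \norm{f}_*=\norm f_{H^4(\Omega_1)}+\norm f_{L^2(\Omega)} .
\]
Unless stated otherwise, constants do not depend on $\eps$ or on the admissible triple, and $O(\eps^k)$ refers to all derivatives on compact subsets of $\Omega$.

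Let $\tau(x,y)$ be the integral of $\sigma$ over the segment $[x,y]$, and let $x_\theta$ be the point where the ray from $x$ in direction $\theta$ meets $\partial\Omega$. Integration of \eqref{eq:rte} gives
\begin{equation}\label{eq:ray}
 u(x,-\theta)=e^{-\tau(x,x_\theta)/\eps}\varphi(x_\theta,-\theta)
 +\frac1\eps\int_0^{|x_\theta-x|}e^{-\tau(x,x+\rho\theta)/\eps}(\sigma V)(x+\rho\theta)\,d\rho .
\end{equation}
We denote the means of the two terms by $B\varphi$ and $KV$. Then $\avg u=B\varphi+KV$, that is,
\[
 \L V=\eps^{-2}B\varphi,\qquad \L:=\eps^{-2}(\omega^{-1}-K)=\eps^{-2}(1-K)+\kappa,\qquad\kappa:=\frac{\mu}{\sigma\omega}.
\]
The operators $K$ and $B$ are positive, $K1+B1=1$, and $c\le\omega\le1-c\eps^2$. The Neumann series therefore yields a unique bounded solution, for all continuous $\varphi$, and
\begin{equation}\label{eq:max}
 |u|\le\sup|\varphi|,\qquad \norm w_{L^\infty(\Omega)}\le C\norm{\L w}_{L^\infty(\Omega)}\quad(w\in L^\infty(\Omega)).
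\end{equation}

Put $X=\sigma^{-1}\theta\cdot\nabla$, so that $\avg{X^2}=\sigma^{-1}\div D\nabla$. The following facts are proved in Lemma \ref{lem:regularity}. For each illumination, $V$ and $u$ are $O(1)$, and $\L V=O(\eps^k)$ for all $k$. If $w$ is bounded on $\Omega$ and $O(1)$, then
\begin{equation}\label{eq:expansion}
 \L w=\kappa w-\avg{X^2}w-\eps^2\avg{X^4}w+O(\eps^4)=\sigma^{-1}Lw+O(\eps^2).
\end{equation}
If $\varphi$ is diffuse, $V$ converges to the solution $v$ of \eqref{eq:diffusion} as $\eps\to0$. If $\varphi$ is positive, $V\ge c>0$.

We now compare two admissible triples that agree outside $\Omega_0$, under the same illumination. Quantities belonging to the second triple carry a tilde. Let $g$ be any smooth function with $g=1$ outside $\Omega_0$, and put
\begin{equation}\label{eq:unknowns}
 b=\tilde\sigma(g-1),\qquad s=\tilde\sigma-\sigma,\qquad e=\tilde V-gV .
\end{equation}
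The functions $b$ and $s$ are supported in $\Omega_0$. The difference $\tilde u-u$ has zero inflow, and
\[
 (\eps\theta\cdot\nabla+\tilde\sigma)(\tilde u-u)=\tilde\sigma e+bV-s(u-V).
\]
We integrate along rays and use $\avg{\tilde u-u}=\tilde V/\tilde\omega-V/\omega$. This gives the exact identity
\begin{equation}\label{eq:identity}
 \I_\varphi(b,s)=\left(\frac g{\tilde\omega}-\frac1\omega\right)V+\eps^2\tilde\L e,
\end{equation}
where
\begin{equation}\label{eq:I}
\begin{aligned}
 \I_\varphi(b,s)(x)&=\avg{\int_0^\infty E(x,\eps\theta,r)\,\big[bV-s\,(u(\cdot,-\theta)-V)\big](x+\eps r\theta)\,dr},\\
 E(x,z,r)&=\exp\Big(-\int_0^r\tilde\sigma(x+\rho z)\,d\rho\Big).
\end{aligned}
\end{equation}

\begin{example}[Bal and Ren \cite{BalRen11}]\label{ex:gauge}
Given $(\mu,D,\Gamma)$, choose a smooth $\tilde D$ that is $C^2$-close to $D$ and equal to $D$ outside $\Omega_0$. Put $g=(D/\tilde D)^{1/2}$ and define $\tilde\mu,\tilde\Gamma$ by
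\[
 \frac{\Delta\sqrt{\tilde D}}{\sqrt{\tilde D}}+\frac{\tilde\mu}{\tilde D}=\frac{\Delta\sqrt D}{\sqrt D}+\frac\mu D,\qquad \tilde\Gamma\tilde\mu g=\Gamma\mu .
\]
The new triple is admissible once the $C_k$ are enlarged. Since $\tilde L(gw)=g^{-1}Lw$, both triples produce the same data in the model \eqref{eq:diffusion}, for every illumination.
\end{example}

\begin{proposition}\label{prop:sharp}
For the two triples of Example \ref{ex:gauge} and for every illumination, the data \eqref{eq:data} satisfy $\norm{\tilde\H-\H}_*\le C\eps^2$.
\end{proposition}

\begin{proof}
By \eqref{eq:expansion} we have $LV=O(\eps^2)$, and hence
\[
 \tilde\L e=\tilde\L\tilde V-\tilde\sigma^{-1}g^{-1}LV+O(\eps^2)=O(\eps^2).
\]
On $\Omega\setminus\Omega_1$, \eqref{eq:identity} reads $\eps^2\tilde\L e=\I_\varphi(b,s)$. There the right side is exponentially small, because only $r\ge c/\eps$ contributes to \eqref{eq:I}. So $\norm e_{L^\infty(\Omega)}\le C\eps^2$ by \eqref{eq:max}, and $\norm e_*\le C\eps^2$ by Lemma \ref{lem:interior}. Finally,
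$\tilde\H-\H=\tilde Ae+\Gamma\mu(\tilde\omega^{-1}-\omega^{-1})V$.
\end{proof}

Thus, whatever finite set of illuminations is used, a Lipschitz constant for all three parameters must grow at least like $\eps^{-2}$.

\section{Reconstruction from the second order correction}
\label{sec:anisotropy}

We write $Y^\circ$ for the trace-free part of a symmetric matrix $Y$. An index $j$ refers to the illumination $\varphi_j$.

\begin{proposition}\label{prop:anisotropy}
Let $\varphi_0>0$ and $h_j=\H_j/\H_0$. There is a vector field $\beta=O(1)$, independent of $j$, such that
\begin{equation}\label{eq:anisotropy}
 \Delta h_j+\eps^2\,\T:\nabla^2h_j+\beta\cdot\nabla h_j=O(\eps^4),\qquad
 \T=\left(\tfrac{18}5D\nabla^2D+9\nabla D\otimes\nabla D\right)^\circ .
\end{equation}
\end{proposition}

\begin{proof}
Put $\ell=1/\sigma=3D$ and $\zeta=\nabla\ell/\ell$. Let $\equiv$ denote equality up to $O(\eps^2)$ and up to a first order operator applied to $V$, whose coefficients are $O(1)$ and independent of the illumination. By \eqref{eq:expansion},
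$\Delta V=-\zeta\cdot\nabla V+3\kappa\ell^{-2}V+O(\eps^2)$. Differentiation gives
\[
 \Delta V\equiv0,\qquad \nabla\Delta V\equiv-(\nabla^2V)\zeta,\qquad
 \Delta^2V\equiv(3\zeta\otimes\zeta-2\ell^{-1}\nabla^2\ell):\nabla^2V .
\]
With primes for derivatives in direction $\theta$, we have
\[
 X^4V\equiv\ell^4V''''+6\ell^3\ell'V'''+(4\ell^3\ell''+7\ell^2\ell'^2)V''.
\]
Since $15\avg{\theta_i\theta_j\theta_k\theta_l}=\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$, it follows that
\begin{align*}
 15\avg{X^4}V&\equiv3\ell^4\Delta^2V+18\ell^4\zeta\cdot\nabla\Delta V+(8\ell^3\nabla^2\ell+14\ell^4\zeta\otimes\zeta):\nabla^2V\\
 &\equiv\ell^2\,(2\ell\nabla^2\ell+5\nabla\ell\otimes\nabla\ell)^\circ:\nabla^2V=5\ell^2\,\T:\nabla^2V .
\end{align*}
We insert this in \eqref{eq:expansion} and divide by $\ell^2/3$. Up to $O(\eps^4)$, all $V_j$ then solve one linear equation with principal part $\Delta+\eps^2\T:\nabla^2$. Substituting $V_j=h_jV_0$ gives \eqref{eq:anisotropy}.
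\end{proof}

To solve \eqref{eq:anisotropy} for $\T$, we need enough independent solutions. For diffuse illuminations $\varphi_0,\dots,\varphi_J$, with solutions $v_j$ of \eqref{eq:diffusion}, we require
\begin{equation}\label{eq:jets}
 \operatorname{span}\big\{(v_j,\nabla v_j,(\nabla^2v_j)^\circ)(x):\ 0\le j\le J\big\}=\R^9\qquad\text{for all }x\in\Omega_0 .
\end{equation}
This is a condition of the type used in \cite{BalUhl13}. The following argument for its validity is the Runge--Whitney method of \cite{AlbCap22}.

\begin{proposition}\label{prop:jets}
There are finitely many polynomials in $x$, positive on $\partial\Omega$, that satisfy \eqref{eq:jets} for all admissible triples. For each triple, almost every choice of twelve linear combinations of them satisfies \eqref{eq:jets} as well.
\end{proposition}

\begin{proof}
Fix a triple and $x\in\Omega_0$. Let $\Lambda$ be a distribution of order at most two, supported at $x$ and with trace-free second order part. Suppose that $\Lambda$ annihilates all solutions with polynomial boundary values. Solve $Lw=\Lambda$ with $w|_{\partial\Omega}=0$. Green's formula gives $\partial_\nu w=0$, so $w$ is supported at $x$ by unique continuation. Comparing orders, we get $w=c\delta_x$. The second order part of $L\delta_x$ is not trace-free, so $c=0$ and $\Lambda=0$.

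Hence nine polynomials satisfy \eqref{eq:jets} at $x$. They also do so for nearby points and triples, and compactness yields a finite family. We include the constant $1$ and add constants to the other members to make them positive.

Let $\mathcal J(x)$ be the $9\times(J+1)$ matrix formed by the vectors in \eqref{eq:jets}. A $(J+1)\times12$ matrix $Q$ of coefficients fails only if $\lambda^T\mathcal J(x)Q=0$ for some $x\in\Omega_0$ and some unit vector $\lambda\in\R^9$. These subspaces have codimension $12$ and depend smoothly on $11$ parameters, so their union is a null set.
\end{proof}

Under \eqref{eq:jets} and for small $\eps$, the vectors $(\nabla h_j,(\nabla^2h_j)^\circ)$ span $\R^8$ uniformly. The linear equations \eqref{eq:anisotropy} then give $\T$ up to $O(\eps^2)$. The function $y=D^{7/2}$ satisfies
\[
 (\nabla^2y)^\circ=\tfrac{35}{36}\,y^{3/7}\,\T,\qquad \nabla\Delta y=\tfrac32\div(\nabla^2y)^\circ .
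\]
Along every segment, this is a system of ordinary differential equations for $(y,\nabla y,\Delta y)$. So $\T$ determines $D$ from reference values at one point, which removes the freedom in Example \ref{ex:gauge}.

This procedure is only asymptotic, and it does not see differences between two media on the scale $\eps$. For exact uniqueness we return to \eqref{eq:identity}.

\section{Uniqueness and stability}
\label{sec:main}

\begin{theorem}\label{thm:main}
Consider admissible triples $(\mu,D,\Gamma)$ and $(\tilde\mu,\tilde D,\tilde\Gamma)$ that agree outside $\Omega_0$, and the estimate
\begin{equation}\label{eq:main}
 \norm{\tilde\mu-\mu}_{L^2(\Omega)}+\norm{\tilde D-D}_{H^2(\Omega)}+\norm{\tilde\Gamma-\Gamma}_{L^2(\Omega)}
 \le \frac C{\eps^2}\sum_{j=0}^J\norm{\tilde\H_j-\H_j}_* .
\end{equation}
\begin{enumerate}
\item[(a)] Let $\varphi_0=1,\varphi_1,\varphi_2,\dots$ be positive illuminations whose span contains all polynomials in $(x,\theta)$. There are $J$ and $C$ such that \eqref{eq:main} holds for all such pairs of triples and all $0<\eps\le1$.
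\item[(b)] Let $\varphi_0,\dots,\varphi_J$ be positive diffuse illuminations that satisfy \eqref{eq:jets} for the first triple. There are $\eps_0>0$ and $C$ such that \eqref{eq:main} holds for all second triples and all $\eps\le\eps_0$. If \eqref{eq:jets} holds for all admissible triples, $\eps_0$ and $C$ do not depend on the first triple.
\end{enumerate}
In both cases, equal data imply equal parameters even if $\Gamma$ and $\tilde\Gamma$ are only positive and measurable.
\end{theorem}

By Proposition \ref{prop:jets}, twelve illuminations suffice in (b) for a given first triple. The proof takes up the rest of this section. It uses the amplitude class $\A$, the operators $T_a$, the symbol classes $S^m$ and the norms $H^k_\eps$ of Appendix \ref{sec:symbols}.

\subsection{Reduction to a linear estimate}

Put $\norm{(b,s)}_\eps=\norm b_{H^2}+\norm s_{H^2}+\eps\norm s_{H^3}$. We will show, with the quantifiers of (a) or (b), that
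\begin{equation}\label{eq:key}
 \norm{(b,s)}_\eps\le C\eps^{-2}\sum_{j=0}^J\norm{e_j}_*
\end{equation}
for every choice of $g$ in \eqref{eq:unknowns}.

The first term on the right of \eqref{eq:identity} can be eliminated. If $c_j(x)$ are functions with $\sum_jc_jV_j=0$, then
\begin{equation}\label{eq:linear}
 \sum_jc_j\,\I_{\varphi_j}(b,s)=\eps^2\sum_jc_j\,\tilde\L e_j .
\end{equation}
We regard this as a \emph{linear} equation in $(b,s,e_j)$, whose coefficients depend on the two media.

Suppose that \eqref{eq:key} is false. Then for each $N$ we find triples, a function $g$ and a number $\eps$ that violate it with $C=N$. In (a) we take $J=N$, and in (b) we take $\eps\le1/N$. We suppress the index $N$. After dividing $b,s,e_j$ by $\norm{(b,s)}_\eps$, which preserves \eqref{eq:linear}, we have
\[
 \norm{(b,s)}_\eps=1,\qquad \eps^{-2}\norm{e_j}_*\to0\quad\text{for each }j .
\]
Along a subsequence, both triples converge in $C^\infty(\overline\Omega)$, $\eps$ converges to some $\eps_*\in[0,1]$, and $(b,s)$ converges to some $(b_*,s_*)$, weakly in $H^2$ and strongly in $H^1$. The functions $b_*,s_*$ are continuous and supported in $\Omega_0$. We will prove
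\begin{equation}\label{eq:goal}
 \norm{(b,s)}_\eps\le C\norm{(b,s)}_{H^1}+o(1)\qquad\text{and}\qquad b_*=s_*=0 .
\end{equation}
These two statements contradict the normalization.

Below, $\chi_0\in C_c^\infty(\Omega_1)$ equals $1$ on a convex neighbourhood $\Omega'$ of $\Omega_0$, and $\chi\in C_c^\infty(\Omega)$ equals $1$ on $\Omega_1$. The bracket in \eqref{eq:I} may be multiplied by $\chi$ without changing it.

\subsection{Strong scattering: the case $\eps_*=0$}

By Proposition \ref{prop:jets} and linearity in $\varphi$, we may assume in (a) as well that $\varphi_0,\dots,\varphi_J$ are diffuse and satisfy \eqref{eq:jets} for the limit of the first triples. The $V_j$ converge to the corresponding $v_j$ with all interior derivatives. Choose $\chi_0$ with support in the open set where the spanning property holds.

\paragraph*{The equations.}
Let $Y$ be a homogeneous harmonic polynomial of degree $n\in\{1,2\}$. For large $N$ there are coefficients $c_j=O(1)$, supported in the support of $\chi_0$, such that $W_x(y)=\sum_jc_j(x)V_j(y)$ has the Taylor expansion
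\begin{equation}\label{eq:W}
 W_x(y)=\chi_0(x)Y(y-x)+\lambda(x)|y-x|^2+O(|y-x|^3)
\end{equation}
with some $\lambda=O(1)$. Since $W_x(x)=0$, equation \eqref{eq:linear} applies. Call its left side $\I^Y$. If $n=2$, then $LV_j=O(\eps^2)$ implies $\lambda=O(\eps^2)$.

Iterating \eqref{eq:rte} gives $u(\cdot,-\theta)-V=\sum_{k=1}^3(\eps X)^kV+O(\eps^4)$. So $\I^Y=T_ab-T_{a'}s$, where, with $z=\eps\theta$,
\begin{align*}
 a&=E(x,z,r)\,(\chi W_x)(x+rz),\\
 a'&=E(x,z,r)\sum_{k=1}^3\big(\chi\,(\sigma^{-1}z\cdot\nabla)^kW_x\big)(x+rz)+\eps^4a''
\end{align*}
and $a''$ is bounded in $\A$. The explicit terms are smooth in $z\in\R^3$ and vanish to order $n$ at $z=0$. Taylor expansion in $z$ yields
\[
 a=\eps^n\chi_0e^{-\tilde\sigma r}r^nY(\theta)+\eps^{n+1}r^na_1,\qquad
 a'=\eps^n\chi_0e^{-\tilde\sigma r}\pi_n(r)Y(\theta)+\eps^{n+1}a_1' .
\]
Here $\pi_1=1/\sigma$ and $\pi_2=2r/\sigma+2/\sigma^2$, all coefficients are evaluated at $x$, and $a_1,a_1'$ are bounded in $\A$. For $n=2$ we know in addition that $\avg{a_1}$ and $\avg{a_1'}$ are $O(\eps)$ in $\A$, because the cubic Taylor terms are odd in $\theta$ and $\lambda=O(\eps^2)$.

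Let $j_n$ be the spherical Bessel function. We have $\avg{Y(\theta)e^{ir\theta\cdot\eta}}=Y(i\eta)|\eta|^{-n}j_n(r|\eta|)$. Accordingly, put
\begin{equation}\label{eq:M}
\begin{gathered}
 I_{n,k}(x,\eta)=|\eta|^{-n}\int_0^\infty e^{-\tilde\sigma(x)r}r^kj_n(r|\eta|)\,dr,\\
 M_1=I_{1,1},\quad M_1'=\frac{I_{1,0}}\sigma,\quad M_2=I_{2,2},\quad M_2'=\frac{2I_{2,1}}\sigma+\frac{2I_{2,0}}{\sigma^2}.
\end{gathered}
\end{equation}
Let $R_m$ stand for operators, changing from term to term, whose symbols are bounded in $S^m$. Lemma \ref{lem:symbols} gives, for $Y=y_i$ and for quadratic $Y$ respectively,
\begin{align}
 \eps^{-2}\I^{y_i}&=\chi_0\big(\Op(M_1)\partial_ib-\Op(M_1')\partial_is\big)+R_{-2}b+R_{-1}s,\label{eq:first}\\
 \eps^{-4}\I^Y&=\chi_0\big(\Op(M_2)Y(\partial)b-\Op(M_2')Y(\partial)s\big)+\sum_{|\alpha|\le1}(R_{-4}\partial^\alpha b+R_{-2}\partial^\alpha s).\label{eq:second}
\end{align}
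For $Y=\sum Y_{ik}y_iy_k$, differentiation of \eqref{eq:first} gives
\begin{equation}\label{eq:third}
\begin{aligned}
 \eps^{-2}\sum_{i,k}Y_{ik}\partial_k\I^{y_i}={}&\chi_0\big(\Op(M_1)Y(\partial)b-\Op(M_1')Y(\partial)s\big)\\
 &+\sum_{|\alpha|\le1}(R_{-2}\partial^\alpha b+R_{-1}\partial^\alpha s).
\end{aligned}
\end{equation}

\paragraph*{The estimate.}
Equations \eqref{eq:third} and \eqref{eq:second} form a $2\times2$ system for $Y(\partial)b$ and $Y(\partial)s$. By Lemma \ref{lem:determinant}, the symbols $M_1,M_1',M_2,M_2'$ have orders $-3,-2,-5,-3$, and
\begin{equation}\label{eq:det}
 M_1M_2'-M_2M_1'\ge c\,(1+|\eta|)^{-6}\qquad\text{for all }x,\eta\in\R^3 .
\end{equation}
For small $\eps$, the principal part of the system without the factor $\chi_0$ is therefore uniformly invertible from $L^2\times H^1_\eps$ to $H^3_\eps\times H^4_\eps$. On functions supported in $\Omega_0$, the factor $\chi_0$ changes it by an operator of norm $O(\eps)$.

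In $H^3_\eps\times H^4_\eps$, the remainder terms are bounded by
\[
 C\sum_{|\alpha|\le1}\big(\norm{\partial^\alpha b}_{H^1_\eps}+\norm{\partial^\alpha s}_{H^2_\eps}\big)\le C\norm{(b,s)}_{H^1}+C\eps\norm{(b,s)}_\eps .
\]
By \eqref{eq:linear} and \eqref{eq:forward}, the left sides are bounded by $C\eps^{-2}\sum_j\norm{e_j}_*=o(1)$. Hence
\[
 \norm{Y(\partial)b}_{L^2}+\norm{Y(\partial)s}_{H^1_\eps}\le C\norm{(b,s)}_{H^1}+o(1).
\]
We sum over a basis of the harmonic quadratic forms. Since $\sum_YY(\xi)^2\ge c|\xi|^4$, we obtain the first part of \eqref{eq:goal}.

\paragraph*{The limit.}
Pass to a subsequence along which the values at $\eta=0$ of all the above symbols converge with all derivatives on compact sets. If $p$ is bounded in $S^0$, then $\Op(p)-p(x,0)$ has norm $O(\eps)$ from $L^2$ to $H^{-1}$, by Lemma \ref{lem:symbols}. So \eqref{eq:second} and \eqref{eq:third} converge on $\Omega'$ to homogeneous differential equations for $w=(b_*,s_*)$.

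By \eqref{eq:det} at $\eta=0$, these equations express $(\nabla^2w)^\circ$ linearly through $w$ and $\nabla w$, with smooth coefficients. As $\nabla\Delta w=\frac32\div(\nabla^2w)^\circ$, all first derivatives of $Z=(w,\nabla w,\Delta w)$ are linear functions of $Z$ with smooth coefficients. Thus $Z$ is smooth and solves a linear ordinary differential equation along each segment in $\Omega'$. It vanishes outside $\Omega_0$, so it vanishes identically. This proves \eqref{eq:goal}.

\subsection{Moderate scattering: the case $\eps_*>0$}

This case occurs only in (a). Here we do use unscattered photons, following the idea of \cite{BalJolJug10}. Unless the sequence is mentioned, all quantities refer to the limit triples and to $\eps=\eps_*$.

Fix $x\in\Omega'$, and let $\Pi_\theta$ be the orthogonal projection onto $\theta^\perp$. For smooth $\psi$ on $\Sp$, consider
\[
 \varphi^\delta(y,\theta)=\psi(-\theta)\exp\big(-|\Pi_\theta(y-x)|^2/\delta^2\big).
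\]
As $\delta\to0$, these illuminations concentrate on the lines through $x$, and $B\varphi^\delta\to0$ boundedly at every point other than $x$. By the Neumann series and dominated convergence, the same holds for $V^\delta$. So the integral in \eqref{eq:ray} tends to zero everywhere, and
\begin{equation}\label{eq:ballistic}
 u^\delta(x+\rho\theta,-\theta)\to e^{-\tau(x+\rho\theta,x_\theta)/\eps}\,\psi(\theta)\qquad(0\le\rho<|x_\theta-x|).
\end{equation}

\paragraph*{The estimate.}
We claim that for every unit vector $\eta$ the three functionals
\begin{equation}\label{eq:functionals}
 \varphi\mapsto V(x),\qquad\varphi\mapsto\eta\cdot\nabla V(x),\qquad\varphi\mapsto\int_{\theta\perp\eta}u(x,\theta)\,d\theta
\end{equation}
are linearly independent on the polynomials.

The kernel of $K$ is smooth off the diagonal, and $K$ has order $-1$ in the interior. Hence the interior norms of $V$ in $C^{1/2}$ and of $KV$ in $C^1$ are at most $C\norm\varphi_{C^{1/2}}$. In particular, the functionals are continuous on $C^1(\partial\Omega\times\Sp)$, so we may test them with arbitrary illuminations.

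For $\varphi=\sin(\eta\cdot\Pi_\theta(y-x)/\delta)$ we have $|\nabla KV(x)|\le C\delta^{-1/2}$, whereas
\[
 \eta\cdot\nabla B\varphi(x)=\delta^{-1}\avg{e^{-\tau(x,x_\theta)/\eps}|\Pi_\theta\eta|^2}.
\]
So the second functional is unbounded as $\delta\to0$. The other two remain bounded by \eqref{eq:max}, and they are independent of each other by \eqref{eq:ballistic}. This proves the claim.

Now let $\I^j=\chi_0\,(\I_{\varphi_j}-V_jV_0^{-1}\I_{\varphi_0})$, which is a combination of the form \eqref{eq:linear}. By Lemma \ref{lem:symbols}, $\I^j$ has order $-2$ in $b$ and order $-1$ in $s$. Let $x\in\Omega_0$ and $|\eta|=1$, and evaluate the functionals \eqref{eq:functionals} on $\varphi_j-V_j(x)V_0(x)^{-1}\varphi_0$. The first one vanishes. By \eqref{eq:principal}, the principal symbol acting on $b$ is a nonzero imaginary multiple of the second. The real part of the principal symbol acting on $s$ is a nonzero multiple of the third. Both factors are independent of $j$.

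By the claim and the compactness of $\Omega_0\times\Sp$, there is a $J$ for which the principal symbol of $(\I^j)_{j\le J}$ is injective over $\Omega_0$. A left parametrix and interpolation give
\[
 \norm b_{H^2}+\norm s_{H^3}\le C\sum_{j\le J}\norm{\I^j(b,s)}_{H^4}+C\norm{(b,s)}_{H^1}
\]
for all $b,s$ supported in $\Omega_0$.

Along our sequence, the operators $K$ converge in norm on $L^\infty$. So $V_j$ and $u_j$ converge uniformly, and by Lemma \ref{lem:regularity} they converge with all interior derivatives. The operators $\I^j$ then converge in norm from $H^2\times H^3$ to $H^4$, and the last estimate persists for large $N$. With \eqref{eq:linear} and \eqref{eq:forward}, it gives the first part of \eqref{eq:goal}.

\paragraph*{The limit.}
We have $\I^j(b_*,s_*)=0$ for every $j$. Hence there is a continuous function $\gamma$ with
\[
 \I_\varphi(b_*,s_*)=\gamma\avg u\quad\text{on }\Omega'
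\]
for all polynomial $\varphi$, and by \eqref{eq:max} for all illuminations. We insert $\varphi^\delta$ and use \eqref{eq:ballistic}. Since $\psi$ is arbitrary,
\[
 \gamma(x)=-\frac1\eps\int_0^\infty e^{-(\tilde\tau-\tau)(x,x+\rho\theta)/\eps}\,s_*(x+\rho\theta)\,d\rho\qquad\text{for every }\theta .
\]
Differentiation along $\theta$ gives $\eps\theta\cdot\nabla\gamma=(\tilde\sigma-\sigma)\gamma+s_*$. Replacing $\theta$ by $-\theta$, we see that both sides vanish. So $\gamma$ is constant. From a point outside $\Omega_0$, some ray misses $\Omega_0$. Hence $\gamma=0$, and then $s_*=0$.

Finally, let $w$ solve $\eps\theta\cdot\nabla w+\tilde\sigma w=b_*V_0$ with zero inflow. Then $\avg w=\I_{\varphi_0}(b_*,0)=0$ on $\Omega_0$. Multiplying the equation by $w$ and integrating, we get
\[
 \int_\Omega\tilde\sigma\avg{w^2}dx\le\int_\Omega b_*V_0\avg w\,dx=0 .
\]
So $w=0$ and $b_*=0$. This proves \eqref{eq:goal}, and completes the proof of \eqref{eq:key}.

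\subsection{Estimating the three parameters}

Write $\mathcal E$ for the right side of \eqref{eq:key}. We know that $g-1$ and $\tilde\sigma-\sigma$, and therefore $\tilde D-D$, are bounded in $H^2$ by $C\mathcal E$.

Since $\omega^{-1}=1+\eps^2\kappa$, the identity \eqref{eq:identity} for $\varphi_0$ reads, on $\Omega_0$,
\[
 \eps^2(g\tilde\kappa-\kappa)V_0=(\tilde K-1)\big((g-1)V_0\big)-T_as-\eps^2\tilde\L e_0,
\]
where $a=\chi_0(x)E(x,\eps\theta,r)\,[\chi(u_0(\cdot,-\theta)-V_0)](x+\eps r\theta)$. We have $u_0(\cdot,-\theta)-V_0=\eps XV_0+O(\eps^2)$. So $a=O(\eps)$ and $\avg a=O(\eps^2)$ in $\A$, and Lemma \ref{lem:symbols} gives $\norm{T_as}_{L^2}\le C\eps^2\norm s_{H^1}$. By \eqref{eq:K}, the first term on the right is at most $C\eps^2\norm{g-1}_{H^2}$ in $L^2$. The last term is controlled by \eqref{eq:forward}. As $V_0\ge c$ and $\mu=\sigma\kappa/(1+\eps^2\kappa)$, we conclude that $\norm{\tilde\mu-\mu}_{L^2}\le C\mathcal E$.

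Now choose $g=A/\tilde A$. Then $e_j=(\tilde\H_j-\H_j)/\tilde A$, so $\mathcal E$ is bounded by the right side of \eqref{eq:main}. Moreover $\tilde A-A=\tilde A(1-g)$ and $\Gamma=A\omega/\mu$, which gives the estimate for $\Gamma$.

If $\Gamma$ and $\tilde\Gamma$ are only measurable and the data agree, then $A/\tilde A=\tilde V_0/V_0$ almost everywhere. This function is smooth and equals $1$ outside $\Omega_0$. Taking it as $g$, we get $e_j=0$ for all $j\le J$. Hence $g=1$, $\tilde D=D$ and $\tilde\mu=\mu$, and so $\tilde\Gamma=\Gamma$ almost everywhere. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Conclusion}

In the radiative transfer model, finitely many photoacoustic images at one wavelength determine absorption, scattering and the Gr\"uneisen parameter, with no assumption of piecewise constancy. The non-uniqueness of the diffusion model survives as a factor $\eps^{-2}$ in the stability constant, and Proposition \ref{prop:sharp} and Theorem \ref{thm:main} show that this is its exact order.

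We have assumed isotropic scattering, smooth optical coefficients, and parameters that are known near the boundary. The constants, and the number of illuminations in part (a), come from compactness arguments and are not explicit. General phase functions and numerical tests are left open.

\appendix

\section{Symbols of the averaging operators}
\label{sec:symbols}

Let $S^m$ be the class of functions $p$ on $\R^3\times\R^3$ with
$|\partial_x^\alpha\partial_\eta^\beta p|\le C_{\alpha\beta}(1+|\eta|)^{m-|\beta|}$.
Put $\Op(p)=p(x,-i\eps\nabla)$ and $\norm f_{H^k_\eps}=\norm{(1-\eps^2\Delta)^{k/2}f}_{L^2}$. We use the following standard facts, which hold uniformly on bounded sets of symbols \cite[Chapters 4, 9 and 14]{Zwo12}.
\begin{itemize}
\item For $p\in S^m$, the operator $\Op(p)$ is bounded from $H^{k+m}_\eps$ to $H^k_\eps$.
\item For $p\in S^m$ and $q\in S^{m'}$, we have $\Op(p)\Op(q)-\Op(pq)\in\eps\Op(S^{m+m'-1})$.
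\end{itemize}
In particular, operators with uniformly elliptic matrix symbols are uniformly invertible for small $\eps$. Since $[\partial_i,\Op(p)]=\Op(\partial_{x_i}p)$, symbols in $S^0$ also act boundedly on the ordinary spaces $H^k$, $k\in\mathbb Z$.

Let $\A$ be the space of smooth functions $a(x,\theta,r)$ on $\R^3\times\Sp\times[0,\infty)$ whose derivatives all decay faster than any power of $r$, uniformly in $x$ and $\theta$. Put
\[
 T_af(x)=\avg{\int_0^\infty a(x,\theta,r)f(x+\eps r\theta)\,dr},\qquad
 p_a(x,\eta)=\avg{\int_0^\infty a(x,\theta,r)e^{ir\theta\cdot\eta}\,dr},
\]
so that $T_a=\Op(p_a)$.

\begin{lemma}\label{lem:symbols}
For $n\ge0$, the map $a\mapsto p_{r^na}$ is continuous from $\A$ to $S^{-1-n}$. If $p$ is bounded in $S^m$ and all $x$-derivatives of $p(x,0)$ are uniformly $O(\eps)$, then
\[
 \Op(p)=\eps\sum_{|\alpha|\le1}\Op(q_\alpha)\partial^\alpha\qquad\text{with $q_\alpha$ bounded in }S^{m-1}.
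\]
\end{lemma}

\begin{proof}
The symbol $p_{r^na}(x,\cdot)$ is a Fourier transform of the kernel $k(x,z)=|z|^{n-2}a(x,z/|z|,|z|)/(4\pi)$. The function $\partial_x^\alpha\partial_z^\gamma(z^\beta k)$ is bounded by $C|z|^{n+|\beta|-2-|\gamma|}$ and decays rapidly. For $|\eta|\ge1$, we cut the Fourier integral smoothly at $|z|=1/|\eta|$, estimate the inner part directly, and integrate by parts repeatedly in the outer part. Both parts are $O(|\eta|^{-1-n-|\beta|})$. For $|\eta|\le1$ the bounds are immediate.

For the second assertion, write $p=p(x,0)e^{-|\eta|^2}+\sum_i\eta_iq_i$. The $q_i$ are obtained from Taylor's formula near $\eta=0$, and by multiplication with $\eta_i/|\eta|^2$ elsewhere.
\end{proof}

The principal symbols for large $\eta$ are the Fourier transforms of the leading homogeneous parts of the kernels. Let $a$ be real. In the second formula below, assume that $a=r\,\theta\cdot\zeta(x)+O(r^2)$ for a vector field $\zeta$. Then, to leading order,
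\begin{equation}\label{eq:principal}
 \operatorname{Re}p_a\sim\frac1{4|\eta|}\int_{\theta\perp\eta}a(x,\theta,0)\,d\theta,\qquad\text{respectively}\qquad
 p_a\sim\frac{i\pi}2\,\frac{\eta\cdot\zeta(x)}{|\eta|^3}.
\end{equation}

\begin{lemma}\label{lem:determinant}
The functions in \eqref{eq:M} satisfy $I_{n,k}\in S^{-n-k-1}$ for $0\le k\le n$, and \eqref{eq:det} holds.
\end{lemma}

\begin{proof}
Put $F_n(t)=\int_0^\infty e^{-tr}j_n(r)\,dr$ and $w=(1+t^2)^{-1}$. From the elementary expressions for $j_1$ and $j_2$,
\[
 F_1''=2w^2,\qquad -F_2'''=8w^3 .
\]
The functions $F_n$ and their derivatives vanish at infinity. So for $k\le n$, the function $(-1)^kF_n^{(k)}$ is smooth on $[0,\infty)$, positive, and comparable to $(1+t)^{-n-k-1}$. Now
\[
 I_{n,k}=|\eta|^{-n-k-1}(-1)^kF_n^{(k)}(\tilde\sigma/|\eta|),
\]
and $I_{n,k}$ is smooth at $\eta=0$ because $j_n(r)/r^n$ is smooth and even. Hence $I_{n,k}\in S^{-n-k-1}$ and $I_{n,k}\ge c(1+|\eta|)^{-n-k-1}$. With $t=\tilde\sigma/|\eta|$ we have
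\[
 M_1M_2'-M_2M_1'=\frac{2}{\sigma^2}I_{1,1}I_{2,0}+\frac{2F_1'F_2'-F_1F_2''}{\sigma|\eta|^7}.
\]
The first term is at least $c(1+|\eta|)^{-6}$. It remains to show that the second is nonnegative, which means that $F_1^2/(-F_2')$ is decreasing.

We use the monotone form of l'H\^opital's rule: if $f$ and $h$ vanish at infinity, $h'\ne0$, and $f'/h'$ decreases on $(0,\infty)$, then $f/h$ decreases. The function $t\sqrt w$ increases. Therefore
\[
 \frac{(-F_1')'}{(w^{3/2})'}=\frac2{3t\sqrt w}
\]
decreases, and so does the positive function $G=-F_1'w^{-3/2}$. Next, $F_1'/w'=G/(2t\sqrt w)$ decreases, and so does $F_1/w$. Consequently
\[
 \frac{(F_1^2)''}{(-F_2')''}=\frac{G^2}4+\frac{F_1}{2w}
\]
decreases. Two more applications of the rule finish the proof.
\end{proof}

\section{Regularity of the transport solution}

Let $K_\infty$ be the operator $K$ for the domain $\R^3$. By convexity, $Kw=K_\infty(1_\Omega w)$ in $\Omega$. The kernel is
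\[
 k(x,y)=\frac{\sigma(y)\,e^{-\tau(x,y)/\eps}}{4\pi\eps|x-y|^2}.
\]
Away from the diagonal it is exponentially small, together with all derivatives.

We have $K_\infty=T_a$ with $a=\sigma(x)e^{-\sigma(x)r}+\eps a_1$, where $a_1$ is bounded in $\A$. Since $K_\infty1=1$, we also have $p_{a_1}(x,0)=0$. Lemma \ref{lem:symbols} gives
\begin{equation}\label{eq:K}
\begin{gathered}
 \eps^{-2}(1-K_\infty)=-\Op(M_0)\Delta+\sum_{|\alpha|\le1}R_{-2}\partial^\alpha,\\
 M_0=\frac1{|\eta|^2}\Big(1-\frac{\sigma}{|\eta|}\arctan\frac{|\eta|}\sigma\Big).
\end{gathered}
\end{equation}
Here $M_0\in S^{-2}$ and $M_0\ge c(1+|\eta|)^{-2}$.

\begin{lemma}\label{lem:interior}
Let $w\in C^\infty(\Omega)\cap L^2(\Omega)$. For $\chi_1\in C_c^\infty(\Omega_1)$,
\begin{equation}\label{eq:forward}
 \norm{\chi_1\L w}_{H^4_\eps}+\norm{\nabla(\chi_1\L w)}_{H^3_\eps}\le C\norm w_* .
\end{equation}
For open sets $G_1\Subset G_2\Subset\Omega$ and $k\ge0$,
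\[
 \norm w_{H^k(G_1)}\le C\big(\norm{\L w}_{H^k(G_2)}+\norm w_{L^2(\Omega)}\big).
\]
\end{lemma}

\begin{proof}
Let $\chi_2$ be a cutoff that equals $1$ near the support of $\chi_1$. Replacing $w$ by $\chi_2w$ changes $\chi_1\L w$ by at most $C\norm w_{L^2(\Omega)}$ in any Sobolev norm. So \eqref{eq:forward} follows from \eqref{eq:K}.

For the second estimate, take the cutoffs in $C_c^\infty(G_2)$ and commute $\chi_1$ through \eqref{eq:K}. Since $[\Op(M_0),\chi_1]=\eps R_{-3}$, we get, up to the error just mentioned,
\[
 \Op(M_0)\Delta(\chi_1w)=\sum_{|\alpha|\le1}R_{-2}\partial^\alpha(\chi_2w)+\kappa\chi_1w-\chi_1\L w .
\]
We apply $\Op(1/M_0)$ and take the norm in $H^{l-1}$, where $0\le l<k$. This gives
\[
 \norm{\chi_1w}_{H^{l+1}}\le C\big(\norm{\chi_2w}_{H^l}+\norm{\chi_1\L w}_{H^{l+1}}+\norm w_{L^2(\Omega)}\big)+C\eps\norm{\chi_1w}_{H^{l+1}} .
\]
For small $\eps$, the last term can be absorbed. For the remaining $\eps$, the inequality without that term follows from $w=\omega(Kw+\eps^2\L w)$, since $K$ gains one derivative in the interior. Induction on $l$, with nested cutoffs, finishes the proof.
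\end{proof}

\begin{lemma}\label{lem:regularity}
For each illumination, $V$ and $u$ are $O(1)$, and $\L V=O(\eps^k)$ for all $k$. The expansion \eqref{eq:expansion} holds. If $\varphi$ is diffuse, then $\norm{V-v}_{L^\infty(\Omega)}\le C\eps$. If $\varphi>0$, then $V\ge c>0$.
\end{lemma}

\begin{proof}
\emph{Tangential derivatives.} We first show that
\begin{equation}\label{eq:tangential}
 \norm{Z_1\cdots Z_lV}_{L^\infty(\Omega)}\le C\eps^{-N_l}
\end{equation}
for smooth vector fields $Z_i$ tangent to $\partial\Omega$. For regularity results of this kind, compare \cite{Vai93}.

Let $\Phi_t$, $t\in\R^l$, be the composition of the flows of the $Z_i$. We substitute $\Phi_t$ in both variables of the equation $(1-\omega K)V=\omega B\varphi$, where
\[
 B\varphi(x)=\int_{\partial\Omega}e^{-\tau(x,y)/\eps}\,\varphi\Big(y,\frac{x-y}{|x-y|}\Big)\frac{(y-x)\cdot\nu(y)}{4\pi|x-y|^3}\,dS(y).
\]
The vector $(\Phi_tx-\Phi_ty)/|x-y|$ is smooth in $t$ and bounded away from zero, uniformly in $x\ne y$. The function $(\Phi_ty-\Phi_tx)\cdot\nu(\Phi_ty)$ vanishes at $x=y$, together with its first derivatives in $x$ along $\partial\Omega$. All its $t$-derivatives are therefore bounded by $C(\operatorname{dist}(x,\partial\Omega)+|x-y|^2)$. After division by $|x-y|^3$, this has a bounded integral over $\partial\Omega$.

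So the transformed operator and the transformed right side depend smoothly on $t$, as an operator on $L^\infty$ and as an element of $L^\infty$. Their derivatives are bounded by powers of $1/\eps$. By \eqref{eq:max}, the same is true of $V\circ\Phi_t$ at $t=0$. This proves \eqref{eq:tangential}.

\emph{Interior bounds.} By \eqref{eq:tangential}, $V$ is smooth in $\Omega$. Rays from interior points meet $\partial\Omega$ transversally, so $x_\theta$ is smooth on $\Omega\times\Sp$. Hence $\L V=\eps^{-2}B\varphi=O(\eps^k)$ for all $k$, and Lemma \ref{lem:interior} gives $V=O(1)$.

To treat $u$, let $x$ vary in a compact set, and split $V=\chi_1V+(1-\chi_1)V$ in \eqref{eq:ray}, with $\chi_1\in C_c^\infty(\Omega)$ equal to $1$ near that set. The substitution $\rho=\eps r$ shows that the first part contributes $O(1)$.

In the second part, parametrize the ray by $\Psi=x+\lambda(x_\theta-x)$, $0\le\lambda\le1$. If $\varrho$ is a defining function of $\Omega$, then $\varrho(\Psi)/(1-\lambda)$ is smooth and nonzero. So the derivatives of $\Psi$ in $(x,\theta)$ are combinations, with smooth coefficients, of finitely many vector fields tangent to $\partial\Omega$. By \eqref{eq:tangential}, every derivative of this part is at most $C\eps^{-N}e^{-c/\eps}$ for some $N$. The same holds for the boundary term. Hence $u=O(1)$.

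\emph{Expansion.} We have $K_\infty=\avg{(1-\eps X)^{-1}}$, and the integral along rays that defines $(1-\eps X)^{-1}$ is uniformly bounded on each $C^k(\R^3)$. Cutting off $w$ causes an exponentially small error. The geometric series with remainder $\eps^6(1-\eps X)^{-1}X^6$ then gives \eqref{eq:expansion}, because odd powers of $X$ have mean zero.

\emph{Diffusion limit.} This argument is classical \cite{BenLioPap79}. Put $u'=v-\eps Xv+\eps^2X^2v$. Then $(1+\eps X)u'=v+\eps^3X^3v$ and $\omega\avg{u'}=(1-\eps^4\mu^2/\sigma^2)v$. So $u-u'$ solves \eqref{eq:rte} with a source of size $C\eps^3$ and inflow of size $C\eps$. By \eqref{eq:max}, $|V-v|\le C\eps$.

\emph{Positivity.} By comparison, it suffices to take $\varphi=1$. The strong maximum principle and the compactness of the admissible set give $v\ge c$, which settles small $\eps$. For the remaining $\eps$ we use $V\ge\omega B1$.
\end{proof}

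\end{document}
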